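# A short proof of the coinductive characterisation of infinitary rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Hansen, Hendriks, Polonsky and Silva proved that strongly convergent rewriting, with reductions of arbitrary ordinal length, is captured both by a nested fixed point and by a system of non-well-founded derivations. We give a short, self-contained proof of both statements. The fixed point turns out to be the least preorder that contains the root steps, is compatible with the function symbols, and obeys one limit rule. That it contains every strongly convergent reduction then follows by a plain transfinite induction. The proof needs no theorem on the number of steps at a given depth, no projection of reductions onto arguments, and no ordinal ranking of derivations.

## 1. Introduction

### Previous results

For a term rewriting system, consider three relations on finite and infinite terms, defined precisely in Section 2:

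- $\mathsf S$, strongly convergent reduction of any ordinal length [6];
- $\mathsf M=\mu X.\,\nu Y.\,(\to_\varepsilon\cup\overline X)^*\,;\overline Y$;
- $\mathsf D$, derivability by the rules *split*, *lift* and *id* without infinite nesting of marked judgements.

Endrullis, Hansen, Hendriks, Polonsky and Silva proved that $\mathsf S=\mathsf D=\mathsf M$ [1, Section 7]. Revised accounts appear in [2, 3]. Cerda and Saurin [4] quote the first-order theorem from [3] and extend it to a wider class of syntactic objects, using derivations annotated with countable ordinals. That extension is not treated here. The coinductive descriptions in [7, 8] capture reductions of length at most $\omega$, and so describe all of $\mathsf S$ only for systems whose reductions can be compressed to that length.

The simplest previous proof I know of the full theorem is that of [1], revised in [3]. It compares each of $\mathsf S$ and $\mathsf M$ with $\mathsf D$, and uses three auxiliary results.

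1. **Finiteness.** A strongly convergent reduction has finitely many steps at each depth ([6], [5, Theorem 2]). Both [1] and [3] call this "the crucial observation". It is used to cut a reduction at its root steps.
2. **Projection.** A transfinite reduction without root steps splits into strongly convergent reductions on the arguments, none longer than the original. A full proof must extract and re-index transfinite subsequences and verify convergence at their limits.
3. **Ranking.** Every admissible derivation has a countable ordinal nesting depth. This stratifies $\mathsf D$, and two inclusions are proved by induction on the strata.

### What is new

The equalities are due to [1]. The contribution here is a proof that uses none of these three results. The only result it quotes is the Knaster–Tarski theorem, which is already needed to define $\mathsf M$.

The proof rests on a characterisation of $\mathsf S$ as the *least closed relation*, which I have not found in the literature. Its starting point is that the definition of $\mathsf M$ yields two simpler equations:

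$$\mathsf M=(\to_\varepsilon\cup\overline{\mathsf M})^*,\qquad \mathsf M=\nu Y.\,\mathsf M\,;\overline Y .$$

The first carries an induction over successor ordinals and the second over limit ordinals. So there is no need to decompose a reduction or to turn it into a derivation.

Lemmas 1 and 2 are the new argument. Lemmas 3 and 4 adapt arguments of [1], with the ranks removed. Section 4 gives a detailed comparison and further credits.

## 2. Definitions and statement

### Terms and steps

Terms are finite or infinite trees over a set of variables and a signature whose symbols have finite arities. Positions are finite sequences of argument indices. We write $|p|$ for the length of a position $p$, $\varepsilon$ for the root, and $t|_p$ for the subterm of $t$ at $p$.

Write $s\equiv_n t$ if $s$ and $t$ have the same positions of length less than $n$, with the same labels. In the usual metric this says $d(s,t)\le 2^{-n}$. Each $\equiv_n$ is an equivalence relation. These relations decrease with $n$, and their intersection is the identity $\mathrm{id}$.

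Fix any binary relation $\to_\varepsilon$ on terms, whose elements are called *root steps*. For a term rewriting system, these are the pairs $(\ell\sigma,r\sigma)$ with $\ell\to r$ a rule and $\sigma$ a substitution. No finiteness or linearity of rules is assumed. A *step* $s\to t$ at position $q$ replaces the subterm $s|_q$ by a term $u$ with $s|_q\to_\varepsilon u$. Its *depth* is $|q|$.

### The relation $\mathsf S$

A *reduction* of ordinal length $\alpha\ge0$ consists of terms $(t_\beta)_{\beta\le\alpha}$ and steps $t_\beta\to t_{\beta+1}$ of depth $d_\beta$, for $\beta<\alpha$, that satisfy strong convergence:

> **(SC)** For every limit ordinal $\lambda\le\alpha$ and every $n\in\mathbb N$, there is $\delta<\lambda$ such that $t_\xi\equiv_n t_\lambda$ and $d_\xi\ge n$ whenever $\delta\le\xi<\lambda$.

We write $s\mathrel{\mathsf S}t$ if there is a reduction with $t_0=s$ and $t_\alpha=t$.

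### The relation $\mathsf M$

We write $R\,;R'$ for composition, first $R$ and then $R'$, and $R^*$ for reflexive transitive closure. The *lifting* of $R$ is

$$\overline R=\mathrm{id}\ \cup\ \{(f(s_1,\dots,s_k),f(t_1,\dots,t_k)) : f\text{ has arity }k,\ s_i\mathrel R t_i\text{ for all }i\}.$$

Lifting is monotone. Directly from its definition,

$$\overline{R\,;R'}\subseteq\overline R\,;\overline{R'}\qquad\text{and}\qquad\overline{\equiv_n}\subseteq{\equiv_{n+1}}.\tag{1}$$

For the first inclusion, choose an intermediate term in each argument.

By the Knaster–Tarski theorem [11], a monotone operator $H$ on relations has a least fixed point $\mu H$ and a greatest fixed point $\nu H$. Moreover, $H(X)\subseteq X$ implies $\mu H\subseteq X$, and $Y\subseteq H(Y)$ implies $Y\subseteq\nu H$. Define the monotone operators

$$G(X,Y)=(\to_\varepsilon\cup\overline X)^*\,;\overline Y,\qquad F(X)=\nu Y.\,G(X,Y),$$

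and put $\mathsf M=\mu F$.

### The relation $\mathsf D$

There are judgements $s\Rightarrow t$ and $s\rightharpoondown t$, and *marked* judgements $s\rightharpoondown^{<}t$. A *derivation* is a possibly infinite tree built from the following rules.

- **split.** Infer $s\Rightarrow t$ from the links of a finite chain
$$s=u_0\rightsquigarrow u_1\rightsquigarrow\cdots\rightsquigarrow u_m\rightharpoondown t\qquad(m\ge0).$$
Each link $\rightsquigarrow$ is either a root step, which is a leaf of the tree, or a marked judgement.
- **lift.** From $s_1\Rightarrow t_1,\dots,s_k\Rightarrow t_k$, infer $f(s_1,\dots,s_k)\rightharpoondown f(t_1,\dots,t_k)$ or its marked version.
- **id.** Without premises, infer $s\rightharpoondown s$ or its marked version.

A derivation is *admissible* if no branch contains infinitely many marked judgements. We write $s\mathrel{\mathsf D}t$ if $s\Rightarrow t$ has an admissible derivation.

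### The theorem

The three definitions above are those of [1]. We add one more.

**Definition.** A relation $X$ on terms is *closed* if

- **(a)** $X$ is reflexive and transitive, and contains $\to_\varepsilon$ and $\overline X$;
- **(b)** for every relation $Y$, if $Y\subseteq X\,;\overline Y$ then $Y\subseteq X$.

We call (b) the *limit rule*. For example, suppose $a\to_\varepsilon c(a)$, and let $c^\omega=c(c(\cdots))$. The relation $Y=\{(a,c^\omega)\}$ satisfies $a\mathrel Xc(a)\mathrel{\overline Y}c^\omega$, so the limit rule gives $a\mathrel Xc^\omega$.

By (a) and induction on depth, a closed relation contains every step.

**Theorem.** $\mathsf S=\mathsf M=\mathsf D$, and this relation is the least closed relation.

## 3. Proof

**Lemma 1.** *$\mathsf M$ is the least closed relation.*

*Proof.* Put $A={\to_\varepsilon}\cup\overline{\mathsf M}$. Since $\mathsf M=F(\mathsf M)$, we have $\mathsf M=G(\mathsf M,\mathsf M)=A^*\,;\overline{\mathsf M}$. Since $\mathrm{id}\subseteq\overline{\mathsf M}\subseteq A$, this says $\mathsf M=A^*$, which gives (a). The equation $\mathsf M=F(\mathsf M)$ now reads $\mathsf M=\nu Y.\,\mathsf M\,;\overline Y$, which gives (b).

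Let $X$ be closed. By (a),
$$F(X)=G(X,F(X))\subseteq X\,;\overline{F(X)}.$$
By (b), $F(X)\subseteq X$. Hence $\mathsf M\subseteq X$. ∎

**Lemma 2.** *Every closed relation $X$ contains $\mathsf S$.*

*Proof.* Fix a reduction $(t_\beta)_{\beta\le\alpha}$. For $\gamma\le\alpha$, let $P_\gamma$ be the set of pairs
$$(t_\beta|_p,\ t_\gamma|_p)$$
such that $\beta\le\gamma$, $p$ is a position of both terms, and $d_\xi\ge|p|$ whenever $\beta\le\xi<\gamma$. Taking $p=\varepsilon$ shows that $(t_0,t_\alpha)\in P_\alpha$. It therefore suffices to prove $P_\gamma\subseteq X$, which we do by induction on $\gamma$.

By the limit rule, we need only show $P_\gamma\subseteq X\,;\overline{P_\gamma}$. Note that the right side contains $X$. Take a pair in $P_\gamma$, given by $\beta$ and $p$. If $\beta=\gamma$, the pair lies in $X$ by reflexivity. So assume $\beta<\gamma$.

*Case $\gamma=\delta+1$.* The step $t_\delta\to t_\gamma$ has depth at least $|p|$, so it does not occur at a proper prefix of $p$. Thus $p$ is a position of $t_\delta$, and either $t_\delta|_p=t_\gamma|_p$ or $t_\delta|_p\to t_\gamma|_p$. Also $(t_\beta|_p,t_\delta|_p)\in P_\delta\subseteq X$ by induction. By transitivity, our pair lies in $X$.

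*Case $\gamma$ a limit.* Apply (SC) with $n=|p|+1$ to obtain $\delta<\gamma$. Increasing $\delta$ if necessary, assume $\beta\le\delta$. Then $p$ is a position of $t_\delta$, with the same label as in $t_\gamma$. We claim that
$$t_\beta|_p\ \mathrel X\ t_\delta|_p\ \mathrel{\overline{P_\gamma}}\ t_\gamma|_p .$$
The first pair is in $P_\delta\subseteq X$ by induction. For the second, if the common label is a variable, the two subterms are equal. Otherwise each pair of arguments $(t_\delta|_{pi},t_\gamma|_{pi})$ lies in $P_\gamma$, because $d_\xi\ge|p|+1$ whenever $\delta\le\xi<\gamma$. ∎

**Lemma 3.** *$\mathsf S$ is closed.*

*Proof.* Call a reduction *$n$-deep* if all its steps have depth at least $n$ and all its terms are $\equiv_n$-equivalent. Let $\mathsf S_n$ be the corresponding relation, so that $\mathsf S_n\subseteq\mathsf S_0=\mathsf S$.

Condition (SC) at $\lambda$ depends only on $t_\lambda$ and a final segment of the steps before it. Hence two consecutive $n$-deep reductions concatenate to an $n$-deep reduction, and $\mathsf S_n$ is a preorder. Running an $n$-deep reduction inside one argument of a function symbol gives an $(n+1)$-deep reduction. Treating the finitely many arguments one after another, we obtain
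$$\overline{\mathsf S_n}\subseteq\mathsf S_{n+1}.\tag{2}$$
Since root steps are reductions, the case $n=0$ proves (a).

For (b), suppose $Y\subseteq\mathsf S\,;\overline Y$. Put $Y_0=Y$ and $Y_{n+1}=\overline{Y_n}$. Then
$$Y_n\subseteq\mathsf S_n\,;Y_{n+1}\qquad\text{and}\qquad Y_n\subseteq{\equiv_n}.$$
Both inclusions hold for $n=0$. They pass from $n$ to $n+1$ by lifting both sides and using (1) and (2).

Given $s\mathrel Yt$, we can therefore choose terms $s=s_0,s_1,\dots$ with $s_n\mathrel{Y_n}t$, and $n$-deep reductions $\rho_n$ from $s_n$ to $s_{n+1}$. In particular, $s_n\equiv_n t$.

If all but finitely many $\rho_n$ are empty, then $(s_n)$ is eventually constant, hence eventually equal to $t$. So $s\mathrel{\mathsf S}t$ by transitivity.

Otherwise the concatenation $\rho_0\rho_1\cdots$ has limit length $\lambda$. Give it the final term $t$. At each limit below $\lambda$, (SC) is inherited from one of the $\rho_n$. It also holds at $\lambda$: from the start of $\rho_n$ onwards, every step has depth at least $n$ and every term is $\equiv_n$-equivalent to $t$. So again $s\mathrel{\mathsf S}t$. ∎

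By Lemmas 2 and 3, $\mathsf S$ is the least closed relation. By Lemma 1, $\mathsf S=\mathsf M$. The remaining lemma involves neither reductions nor ordinals.

**Lemma 4.** *$\mathsf D=\mathsf M$.*

*Proof.* *$\mathsf D\subseteq\mathsf M$.* For admissible derivations of $\Rightarrow$-judgements, write $\pi'\prec\pi$ if $\pi'$ is the subderivation at a premise of some marked judgement in $\pi$. This relation is well-founded, since an infinite descending chain would trace a branch with infinitely many marks. We show by $\prec$-induction that the conclusion of $\pi$ lies in $\mathsf M$.

Let $Y$ be the set of all pairs $(s,t)$ such that $s\Rightarrow t$ occurs in $\pi$. Each unmarked $\rightharpoondown$-judgement of $\pi$ is inferred by lift or id, so it lies in $\overline Y$. Each marked judgement lies in $\overline{\mathsf M}$, by the induction hypothesis for its premises. Each $\Rightarrow$-judgement is inferred by split, so $Y\subseteq G(\mathsf M,Y)$. Hence $Y\subseteq F(\mathsf M)=\mathsf M$.

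*$\mathsf M\subseteq\mathsf D$.* It suffices to show that $Z=F(\mathsf D)$ is contained in $\mathsf D$. Since $Z=G(\mathsf D,Z)$, we can fix for each $(s,t)\in Z$ a chain
$$s\ \mathrel{(\to_\varepsilon\cup\overline{\mathsf D})^*}\ u\ \mathrel{\overline Z}\ t .$$
Infer $s\Rightarrow t$ from this chain by split, marking the $\overline{\mathsf D}$-links. Derive each marked link by id, or by lift from admissible derivations. Derive the last link by id, or by lift from pairs in $Z$. At those pairs repeat the construction, indefinitely if necessary.

This produces a derivation. After its first mark, a branch either ends or enters one of the inserted admissible derivations. So the whole derivation is admissible. ∎

This completes the proof of the theorem.

**Remark 1.** The requirement $\overline X\subseteq X$ in (a) is redundant. If $X$ is reflexive, then $Y=X\cup\overline X$ satisfies $Y\subseteq X\,;\overline Y$, so the limit rule implies it. Thus *strongly convergent reduction is the least preorder that contains the root steps and obeys the limit rule.*

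**Remark 2.** The abstracts of [2, 3] state the fixed-point formula with arbitrary steps in place of root steps. Since closed relations contain all steps, the proof of Lemma 1 applies unchanged to that formula, which therefore also defines $\mathsf S$.

## 4. Comparison and credits

The table compares the proof above with that of [1, Section 7].

| Task | In [1] | Here |
|---|---|---|
| Handling the root steps of a reduction | Cut at all root steps, using the finiteness theorem | Transitivity, in the successor case of Lemma 2 |
| Passing to arguments | Project onto new transfinite reductions and bound their lengths | Replace $p$ by $pi$ in the same reduction |
| Capturing every reduction | Ordinal induction interleaved with the corecursive construction of a derivation, then an admissibility check | One ordinal induction, proving $P_\gamma\subseteq X$ |
| Producing a reduction | Unfolding inside an induction on nesting depth up to $\omega_1$ | The unfolding alone |
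| From derivations to the fixed point | A second induction on nesting depth | Induction on subderivations |

The main saving comes from using transitivity of $\mathsf M$ from the outset. To apply split to a reduction directly, one must display all its root steps at once, and this is what calls for the finiteness theorem. The limit rule needs only one cut, and (SC) supplies it. Everything before the cut is covered by the induction hypothesis, whatever root steps it contains.

The second saving comes from inducting on the endpoint $\gamma$ within one fixed reduction. Passing to an argument changes only the position, so Lemma 2 never constructs another reduction.

Several ingredients have precedents.

- The level-by-level unfolding in Lemma 3 and the two fixed-point arguments in Lemma 4 come from [1]. Lemma 4 is also an instance of the standard correspondence between nested fixed points and conditions on infinite branches [12].
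- The limit rule is modelled on the description $\nu Y.\,{\to^*}\,;\overline Y$ of reductions of length at most $\omega$, used for the λ-calculus by Endrullis and Polonsky [7]. Here the relation being defined takes the place of $\to^*$.
- Lombardi, Ríos and de Vrijer [9] use a successor-and-limit induction to represent reductions by proof terms. Their limit case uses countability of the length to divide a reduction into $\omega$ shorter pieces. Lemma 2 does not use countability.
- Kahrs [10] studies infinitary rewriting through closure operators on relations.
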